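\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper,inner=3cm,outer=3cm,top=3.3cm,bottom=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\codim}{codim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On defectivity of irreducible families of point configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borger and Nill proved that the Minkowski sum of a defective spanning family of
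full-dimensional configurations $A_0,\dots,A_k\subset\Z^n$ has no interior
lattice points, and asked whether irreducibility of the family suffices. We show
that it does, and we replace their necessary condition by a characterization: an
irreducible family is defective if and only if rational translates of its
members have a union of dual defect larger than $k$. We also compute the
codimension of the discriminantal variety. If irreducibility is weakened to
non-emptiness of this variety, then the statement on interior lattice points
remains true exactly when $k\le 1$ or $k\ge n-1$.
\end{abstract}

\maketitle

\section{Introduction}

We start with some notation. A \emph{configuration} is a non-empty finite set
$A\subset\Q^n$, and $\dim(A)$ is the dimension of its affine hull. If
$\dim(A)=n$, then $A$ is \emph{full-dimensional}. We put $[k]=\{0,\dots,k\}$ and
$\Delta_k=\{e_0,\dots,e_k\}\subset\Z^k$, where $e_0=0$ and $e_1,\dots,e_k$ is
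the standard basis. A \emph{lattice projection} is a surjective homomorphism
$\Z^n\to\Z^m$. A configuration $A\subset\Z^n$ is \emph{hollow} if no point of
$\Z^n$ lies in the interior of $\conv(A)\subset\R^n$.

A \emph{family} is a tuple of configurations $A_0,\dots,A_k\subset\Z^n$ with
$0\le k\le n$. It is \emph{spanning} if the difference sets $A_i-A_i$ together
generate $\Z^n$. Let $L_i\subseteq\C^n$ be the linear span of $A_i-A_i$, and let
$L_I=\sum_{i\in I}L_i$. As in \cite[Remark~1.3]{BN}, the family is
\emph{irreducible} if
\begin{equation}\label{eq:irr}
 \dim L_I\ \ge\ |I|+n-k\qquad\text{for all }\emptyset\ne I\subsetneq[k].
\end{equation}
Every family of full-dimensional configurations is irreducible.

\medskip

Consider systems of Laurent polynomials $f_i=\sum_{a\in A_i}c_{i,a}x^a$,
$i\in[k]$, with complex coefficients. A common zero $x\in(\C^*)^n$ is
\emph{singular} if the gradients $\nabla f_i(x)$ are linearly dependent. It is a
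\emph{non-degenerate multiple root} if in addition any $k$ of them are
independent. (We do not ask that $x$ be isolated, which is impossible for
$k<n-1$.) The \emph{discriminantal variety} $\Sigma=\Sigma_{A_0,\dots,A_k}$ is
the closure, in the space of coefficients, of the set of systems with a
non-degenerate multiple root. When $\Sigma$ is a hypersurface, its equation is
the \emph{mixed discriminant} \cite{CCDDS,DDM}. Otherwise the family is
\emph{defective}.

For a single configuration $B\subset\Z^n$ the number
$\delta(B)=\codim\Sigma_B-1$ is the \emph{dual defect} of the associated toric
variety \cite{GKZ}. It is an affine invariant (Lemma~\ref{lem:rank}), so it is
also defined for $B\subset\Q^n$. Say that $B$ is the \emph{join} of
configurations $B_0,\dots,B_r$ if it is their union and
$\dim(B)=r+\sum_j\dim(B_j)$. By a theorem of Furukawa and Ito \cite{FI}, every
full-dimensional $B\subset\Q^n$ satisfies
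\begin{equation}\label{eq:FI}
 \delta(B)=\max\left\{r-c\ :\
 \begin{array}{l}\text{a linear surjection $\Q^n\to\Q^{n-c}$ maps $B$}\\
 \text{onto a join of $r+1$ configurations}\end{array}\right\}.
\end{equation}
Other descriptions of the dual defect use flags of flats or iterated circuits,
see \cite{DFS,Est10} and the recent extension in \cite{CK}.

A family is defective precisely when its Cayley sum in $\Z^{n+k}$ has positive
dual defect \cite{CCDDS,DDM}. The problem is to find out what this means for the
members of the family in $\Z^n$. For $k=n$ it belongs to the theory of sparse
resultants \cite{Stu}. For $k=n-1$, Borger and Nill \cite{BN} settled the
full-dimensional case, as conjectured in \cite{CCDDS}, and Esterov
\cite[Corollary~3.23]{Est19} settled the irreducible case. Pokidkin \cite{Pok}
then determined the codimension of $\Sigma$ for all square and overdetermined
systems. In the range $0<k<n-1$, the case of equal members is covered by the
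product theorem of Weyman and Zelevinsky \cite{WZ}. For general members, the
strongest result known to us is \cite[Theorem~1.1]{BN}: a defective spanning
family of full-dimensional configurations has a hollow Minkowski sum. Borger and
Nill point out that the converse fails, and they ask whether their theorem holds
for irreducible families \cite[Remark~1.3]{BN}.

Our main result reduces the defectivity of an irreducible family to that of one
configuration in the same space. By \eqref{eq:FI}, the resulting criterion is
purely combinatorial.

\begin{thm}\label{thm:main}
Let $A_0,\dots,A_k\subset\Z^n$ be an irreducible spanning family, and put
\[
 \tau=\max_{t_0,\dots,t_k\in\Q^n}\
 \delta\big((A_0+t_0)\cup\dots\cup(A_k+t_k)\big).
\]
Then $\Sigma$ is non-empty and irreducible, it contains every system with a
singular zero in $(\C^*)^n$, and
\[
 \codim\Sigma=1+\max\{0,\tau-k\}.
\]
In particular, the family is defective if and only if some rational translates
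of its members have a union of dual defect at least $k+1$.
\end{thm}

For $k=n-1$, the assertion about singular zeros is a conjecture of Esterov
proved in \cite{Pok}. Integral translations do not suffice in general, see
Remark~\ref{rem:rational}. The same proof answers the question of Borger and
Nill, with a conclusion that is stronger even for full-dimensional
configurations.

\begin{thm}\label{thm:hollow}
Let $A_0,\dots,A_k\subset\Z^n$ be an irreducible spanning family with
$\delta=\codim\Sigma-1>0$. Then there is a lattice projection
$\Z^n\to\Z^{k+\delta}$ that maps every $A_i$ into a lattice translate of
$\Delta_{k+\delta}$. Consequently, every Minkowski sum of at most $k+\delta$
members, with repetitions allowed, is hollow. In particular, $A_0+\dots+A_k$ is
hollow.
\end{thm}

The number $k+\delta$ is optimal: if $k<n$ and $A_i=\Delta_n$ for all $i$, then
$k+\delta=n$, and the sum of $n+1$ copies of $\Delta_n$ is not hollow. For
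$k=n-1$ the projection is an isomorphism, and we recover Esterov's
classification. The next case, that of systems defining curves, also has an
explicit answer.

\begin{cor}\label{cor:curves}
An irreducible spanning family $A_0,\dots,A_{n-2}\subset\Z^n$ is defective if
and only if, after an automorphism of $\Z^n$ and lattice translations of the
members, all $A_i$ are contained in $\Z e_1\cup\{e_2,\dots,e_n\}$.
\end{cor}

\begin{proof}
If the members lie in this set, then their union is a join of a one-dimensional
configuration and $n-1$ points. Its dual defect is at least $n-1$, so the family
is defective by Theorem~\ref{thm:main}.

Conversely, let $B=\bigcup_i(A_i+t_i)$ satisfy $\delta(B)\ge n-1$, where
$t_0=0$. Choose $r,c$ as in \eqref{eq:FI} with $r-c\ge n-1$. Since $r\le n-c$,
we get $c=0$ and $r\in\{n-1,n\}$. In both cases $B$ is the join of a
one-dimensional configuration $P$ and $n-1$ points, which we call apices. Let
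$I=\{i: t_i\in\Z^n\}$ and suppose that its complement $J$ is non-empty. By
\eqref{eq:irr} we have $\dim L_I\ge|I|+2$, so the translates indexed by $I$
contain at least $|I|+1$ apices. Likewise those indexed by $J$ contain at least
$|J|+1$. The former lie in $\Z^n$ and the latter avoid $\Z^n$. This gives $n+1$
apices, which is absurd. So $B\subset\Z^n$, and $B-B$ generates $\Z^n$. Move a
point of $P$ to the origin. Then the apices and a primitive vector along $P$
form a basis of $\Z^n$.
\end{proof}

One may hope to drop irreducibility altogether. The counterexample given in
\cite{BN} is defective only because $\Sigma$ is empty, so the natural question
is whether $\Sigma\neq\emptyset$ is enough. We decide this for all $k$ and $n$.

\begin{thm}\label{thm:range}
Let $0\le k\le n$.
\begin{enumerate}[label=(\alph*)]
\item If $k\le1$ or $k\ge n-1$, then every defective spanning family
$A_0,\dots,A_k\subset\Z^n$ with $\Sigma\ne\emptyset$ has a hollow Minkowski sum.
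\item If $2\le k\le n-2$, then there is a defective spanning family
$A_0,\dots,A_k\subset\Z^n$ with $\Sigma\ne\emptyset$ whose Minkowski sum is not
hollow, and which satisfies $\dim L_I\ge|I|+n-k-1$ for all
$\emptyset\ne I\subseteq[k]$.
\end{enumerate}
\end{thm}

Thus in the range of (b) the bound \eqref{eq:irr} cannot be lowered even by one.
The case $k=n-1$ of (a) can also be read off from \cite{Pok}.

\begin{rem}
The smallest example in (b) has $k=2$ and $n=4$. It is the family of supports of
\[
 f_i=c_{i,0}+c_{i,1}\,x_1y_1^{\,i}+c_{i,2}\,x_2y_2^{\,i},\qquad i=0,1,2,
\]
and $(1,1,1,1)$ is an interior point of its Minkowski sum. For completeness,
Proposition~\ref{prop:general} decides for every spanning family whether
$\Sigma$ is empty, and gives its codimension if it is not.
\end{rem}

\subsection*{Organization of the paper}
Section~\ref{sec:basics} collects what we need about dual defects and Cayley
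sums. Theorems~\ref{thm:main} and~\ref{thm:hollow} are proved in
Section~\ref{sec:proof}. Section~\ref{sec:red} treats reducible families and
contains the proof of Theorem~\ref{thm:range}.

\section{Basics of Dual Defects and Cayley Sums}\label{sec:basics}

For a configuration $A\subset\Q^N$, let $R_A\subseteq\C^A$ be the space of
restrictions of affine functions to $A$. Its annihilator
$K_A=\{u\in\C^A:\sum_a u_a=0,\ \sum_a u_aa=0\}$ is the space of affine
dependencies. Writing $hu$ for the coordinatewise product, we put
\[
 H_A(u)=\{h\in R_A: hu\in K_A\}\qquad\text{for }u\in K_A.
\]
This space contains the constants. The following is a standard form of Katz's
Hessian criterion \cite{Katz}, compare \cite{DFS}.

\begin{lem}\label{lem:rank}
For $A\subset\Z^N$, the variety $\Sigma_A$ is the closure of the image of
\[
 \C^*\times(\C^*)^N\times K_A\to\C^A,\qquad
 (\lambda,x,u)\mapsto(\lambda x^au_a)_{a\in A},
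\]
and $\delta(A)+1=\dim H_A(u)$ for generic $u\in K_A$.
\end{lem}

\begin{proof}
The polynomial $\sum c_ax^a$ has a singular zero at $x$ if and only if
$(c_ax^a)_a\in K_A$. This gives the first claim. By equivariance, the
differential of the map attains its generic rank at $(1,1,u)$ for generic $u$.
Its image there is $uR_A+K_A$, which has dimension
$\dim R_A+\dim K_A-\dim H_A(u)=|A|-\dim H_A(u)$.
\end{proof}

\begin{defn}
Let $A\subset\Q^N$ be full-dimensional. A \emph{join structure of type $(r,c)$}
on $A$ consists of a partition of $A$ into non-empty \emph{blocks}
$B_0,\dots,B_r$ and a $c$-dimensional subspace $W\subseteq\Q^N$ such that
\[
 (\Q^N/W)\oplus\Q=V_0\oplus\dots\oplus V_r,
\]
where $V_j$ is spanned by the vectors $(b+W,1)$ with $b\in B_j$. Equivalently,
the image of $A$ in $\Q^N/W$ is the join of the images of the blocks.
\end{defn}

\begin{rem}\label{rem:join}
We record three properties of a join structure.
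\begin{enumerate}[label=(\alph*)]
\item Affine functions that are constant along $W$ are the same as linear forms
on $\bigoplus_jV_j$. If $h$ is such a function, then so is, as a function on
$A$, its product with the indicator function $\one_{B_j}$. In particular
$\one_{B_j}\in R_A$.
\item For $u\in K_A$ put $w_j(u)=\sum_{b\in B_j}u_bb$. Since the sum of the
$V_j$ is direct, we have $\sum_{b\in B_j}u_b=0$ and $w_j(u)\in W\otimes\C$. A
function $\sum_j\alpha_j\one_{B_j}$ lies in $H_A(u)$ if and only if
$\sum_j\alpha_jw_j(u)=0$. So the functions of this form in $H_A(u)$ make up a
space of dimension at least $r+1-c$. Hence $\delta(A)\ge r-c$. This computation
is in essence that of \cite{FI}.
\item Let $\rho\colon\Q^N\to\Q^{N-m}$ be a linear surjection. A join structure
of type $(r,c)$ on $\rho(A)$ pulls back to one of type $(r,c+m)$ on $A$. A join
structure of type $(r,c)$ on $A$ with $\ker\rho\subseteq W$ induces one of type
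$(r,c-m)$ on $\rho(A)$.
\end{enumerate}
\end{rem}

The \emph{Cayley sum} of $A_0,\dots,A_k\subset\Z^n$ is the union
$A_0*\dots*A_k\subset\Z^{n+k}$ of the sets $\tilde A_i=A_i\times\{e_i\}$.

\begin{thm}[{Furukawa, Ito \cite[Theorem~1.3]{FI}}]\label{thm:FI}
Let $A\subset\Z^N$ be a configuration such that $A-A$ generates $\Z^N$. Then
there are integers $r,c\ge0$ with $\delta(A)=r-c$, configurations
$C_0,\dots,C_r\subset\Z^{N-r}$ and a lattice projection
$p\colon\Z^{N-r}\to\Z^{N-r-c}$ with the following properties. An affine
automorphism of $\Z^N$ maps $A$ onto $C_0*\dots*C_r$, and the sum of the groups
generated by the sets $p(C_j)-p(C_j)$ is direct.
\end{thm}

In this situation, the blocks $C_j\times\{e_j\}$ and the span of
$\ker p\times\{0\}$ form a join structure of type $(r,c)$. The theorem applies
to any full-dimensional $A\subset\Q^N$, regarded in the affine lattice that it
generates. Together with Remark~\ref{rem:join}(b), this shows that $\delta(A)$
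is the largest value of $r-c$ over all join structures on $A$, which is
\eqref{eq:FI}.

\medskip

From now on $A_0,\dots,A_k\subset\Z^n$ is a spanning family and
$A=A_0*\dots*A_k$. The configuration $A$ is full-dimensional, and $\C^A$ is the
space of coefficients of our systems. For $u=(u_{i,a})\in\C^A$ put
$g_i(u)=\sum_{a\in A_i}u_{i,a}\,a$. The map $u\mapsto g(u)=(g_i(u))_{i\in[k]}$
sends
\[
 U=\Big\{u\in\C^A:\ \sum_{a\in A_i}u_{i,a}=0\text{ for all }i\in[k]\Big\}
\]
onto $L_0\times\dots\times L_k$, and $K_A$ is the preimage in $U$ of
\[
 E=\{g\in L_0\times\dots\times L_k:\ g_0+\dots+g_k=0\}.
\]
The elements of $R_A$ are the functions $(a,e_i)\mapsto\xi(a)+\mu_i$, where
$\xi$ is a linear form on $\C^n$ and $\mu\in\C^{k+1}$. We denote them by
$(\xi,\mu)$. For $u\in K_A$ the definitions give
\begin{align}
 (\xi,\mu)\in H_A(u)\ &\Longrightarrow\ \xi(g_i(u))=0\text{ for all }i\in[k],
 \label{eq:H1}\\
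 (0,\mu)\in H_A(u)\ &\Longleftrightarrow\ \textstyle\sum_i\mu_ig_i(u)=0.
 \label{eq:H2}
\end{align}
We call $(g_0,\dots,g_k)$ a \emph{circuit} if these vectors are dependent and
any $k$ of them are independent. An element of $E$ is a circuit if and only if
all of its linear relations are multiples of $(1,\dots,1)$. This is a Zariski
open condition on $E$.

The next statement is the Cayley trick. For $\delta(A)=0$ the equality
$\Sigma=\Sigma_A$ is \cite[Proposition~3.3]{DDM}. We need it in every
codimension.

\begin{prop}\label{prop:cayley}
The variety $\Sigma$ is non-empty if and only if $E$ contains a circuit. In this
case $\Sigma=\Sigma_A$, so $\Sigma$ is irreducible of codimension $\delta(A)+1$.
\end{prop}

\begin{proof}
Let $K^\circ$ be the open set of all $u\in K_A$ for which $g(u)$ is a circuit.
Given a system and a point $x\in(\C^*)^n$, put $v=(c_{i,a}x^a)$. Then $x$ is a
common zero if and only if $v\in U$, and $g_i(v)$ is the vector with entries
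$x_l\,\partial f_i/\partial x_l\,(x)$. So $x$ is a non-degenerate multiple root
if and only if $(\lambda_ic_{i,a}x^a)\in K^\circ$ for some
$\lambda\in(\C^*)^{k+1}$. Hence $\Sigma$ is the closure of the image of
$\C^*\times(\C^*)^{n+k}\times K^\circ$ under the map of Lemma~\ref{lem:rank}.
Finally, $K^\circ$ is either empty or dense in $K_A$.
\end{proof}

\section{Proof of Main Theorems}\label{sec:proof}

Like Borger and Nill, we apply Theorem~\ref{thm:FI} to $A$ and compare the
resulting blocks with the sets $\tilde A_i$. They do so by counting dimensions
of faces. We use instead that the gradients at a generic multiple root are in
general position with respect to any fixed subspace (Lemma~\ref{lem:trans}).

Two classical facts are needed. First, for a $p\times q$ matrix of polynomials
on an affine space and $k\le\min\{p,q\}$, every irreducible component of the
locus where the rank is at most $k$ has codimension at most $(p-k)(q-k)$
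\cite{EN}. Second, one can choose linearly independent vectors from subspaces
$M_1,\dots,M_k$ of a vector space, one from each, if and only if
$\dim\sum_{i\in I}M_i\ge|I|$ for all $I$ \cite{Rado}.

For $k=n-1$ the following lemma is due to Pokidkin \cite{Pok}, whose proof also
compares the dimensions of strata with the codimension of a determinantal locus.

\begin{lem}\label{lem:Y}
If the family is irreducible, then the set
$Y\subseteq L_0\times\dots\times L_k$ of linearly dependent tuples is an
irreducible variety, and the circuits are dense in it.
\end{lem}

\begin{proof}
The set $Y$ contains $0$, and it is the locus where an $n\times(k+1)$ matrix has
rank at most $k$. So each of its components has codimension at most $n-k$ in
$\prod_iL_i$.

For $\emptyset\ne I\subseteq[k]$, let $Y_I$ be the set of tuples having a linear
relation with support exactly $I$. These sets cover $Y$. The set $Y_I$ arises
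from the linear space $\{\sum_{i\in I}g_i=0\}$, of codimension $\dim L_I$, by
rescaling $|I|-1$ of the vectors. Hence it is irreducible, of codimension at
least $\dim L_I-|I|+1$. For $I\ne[k]$ this exceeds $n-k$ by \eqref{eq:irr}, so
the closure of $Y_I$ contains no component of $Y$. Therefore $Y$ is the closure
of $Y_{[k]}$. The tuples in $Y$ that are not circuits lie in the sets $Y_I$ with
$I\ne[k]$, which have smaller dimension.
\end{proof}

\begin{lem}\label{lem:trans}
Let the family be irreducible, and let $\ell$ be a linear map of rank $m$
defined on $\C^n$. Then a generic $g\in E$ is a circuit, and
$\ell(g_0),\dots,\ell(g_k)$ span a space of dimension $\min\{k,m\}$.
\end{lem}

\begin{proof}
On $Y$ the dimension in question is at most $\min\{k,m\}$, and equality is an
open condition. Every circuit can be moved into $E$ by rescaling its vectors,
which does not change this dimension. By Lemma~\ref{lem:Y} it is therefore
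enough to find one tuple in $Y$ for which equality holds.

If $m<k$, then $\ell$ factors through a surjection $\C^n\to\C^k$, and a tuple
that works for this surjection works for $\ell$. So we may assume $m\ge k$. For
every non-empty $I\subseteq\{1,\dots,k\}$ we get from \eqref{eq:irr} that
\[
 \dim\ell(L_I)\ \ge\ \dim L_I-(n-m)\ \ge\ |I|.
\]
By Rado's theorem there are $g_i\in L_i$, $1\le i\le k$, with independent images
under $\ell$. The tuple $(0,g_1,\dots,g_k)\in Y$ is as required.
\end{proof}

We say that a join structure on $A\subset\Q^n\times\Q^k$ \emph{descends} if the
projection $W\to\Q^k$ is surjective. The next lemma is the key step.

\begin{lem}\label{lem:key}
If the family is irreducible, then every join structure on $A$ of type $(r,c)$
with $r>c$ descends.
\end{lem}

\begin{proof}
By Remark~\ref{rem:join}(a) we may write $\one_{B_j}(a,e_i)=\ell_j(a)+\mu_{ij}$
with linear forms $\ell_j$. Let $m$ be the rank of
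$\ell=(\ell_0,\dots,\ell_r)\colon\C^n\to\C^{r+1}$. Since $K_A$ maps onto $E$, we
can fix $u\in K_A$ such that $g=g(u)$ has the two properties in
Lemma~\ref{lem:trans}.

Suppose that $m\le k$. Then the vectors $\ell(g_i)$ span the image of $\ell$. As
$r+1-c\ge2$, Remark~\ref{rem:join}(b) provides a non-constant function
$h=\sum_j\alpha_j\one_{B_j}$ in $H_A(u)$. Write $h=(\xi,\mu)$, so that
$\xi=\sum_j\alpha_j\ell_j$. By \eqref{eq:H1}, the linear form on $\C^{r+1}$ with
coefficients $\alpha_j$ vanishes on all $\ell(g_i)$, and hence on the image of
$\ell$. Thus $\xi=0$. Now \eqref{eq:H2} gives $\sum_i\mu_ig_i=0$. Since $g\in E$
is a circuit, all $\mu_i$ are equal. So $h$ is constant, a contradiction.

Therefore $m>k$, and the matrix $(\ell_j(g_i))_{i\in[k],\,j\in[r]}$ has rank
$k$. Its rows add up to zero, so the rows with $1\le i\le k$ are independent.
Using $\sum_au_{i,a}=0$ we find
\[
 \ell_j(g_i)=\sum_{a\in A_i}u_{i,a}\big(\ell_j(a)+\mu_{ij}\big)
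 =\sum_{a\,:\,(a,e_i)\in B_j}u_{i,a}.
\]
For $i\ge1$ this is the $(n+i)$-th coordinate of $w_j(u)$. So the projections of
the vectors $w_j(u)\in W\otimes\C$ span $\C^k$, and $W\to\Q^k$ is surjective.
\end{proof}

For $t=(t_0,\dots,t_k)$ with $t_i\in\Q^n$ and $t_0=0$, let
$\rho_t\colon\Q^{n+k}\to\Q^n$ be the linear map with $\rho_t(a,e_i)=a+t_i$. It
is surjective, its kernel has the basis $(-t_i,e_i)$, $1\le i\le k$, and
\[
 \rho_t(A)=(A_0+t_0)\cup\dots\cup(A_k+t_k).
\]
The following lemma does not need irreducibility.

\begin{lem}\label{lem:descend}
Suppose that $A$ has a join structure of type $(r,c)$ that descends. Then
$c\ge k$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item For some $t$, the configuration $\rho_t(A)$ has a join structure of type
$(r,c-k)$.
\item Some lattice projection $\Z^n\to\Z^r$ maps every $A_i$ into a lattice
translate of $\Delta_r$.
\end{enumerate}
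\end{lem}

\begin{proof}
Choose $t_i\in\Q^n$ with $(-t_i,e_i)\in W$ for $1\le i\le k$. Then
$\ker\rho_t\subseteq W$, so $c\ge k$, and (a) follows from
Remark~\ref{rem:join}(c).

The indicator functions of the blocks $\rho_t(B_1),\dots,\rho_t(B_r)$ define an
affine map $\beta\colon\Q^n\to\Q^r$ that sends $\rho_t(A)$ onto $\Delta_r$. Its
linear part $\ell$ is surjective, and
$\ell(A_i)\subseteq\Delta_r-\beta(t_i)$. As the family is spanning, the group
$\ell(\Z^n)$ is generated by certain vectors $e_j-e_{j'}$ with $j,j'\in[r]$.
Since this group has rank $r$, the pairs $\{j,j'\}$ that occur form a connected
graph on $[r]$. Hence $\ell(\Z^n)=\Z^r$. Finally,
$\beta(t_i)\in\Delta_r-\ell(A_i)\subset\Z^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:trans} and Proposition~\ref{prop:cayley}, the variety $\Sigma$
is non-empty and irreducible of codimension $\delta(A)+1$. The systems with a
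singular zero are those with coefficients $(x^{-a}u_{i,a})$, where
$x\in(\C^*)^n$, $u\in U$ and $g(u)\in Y$. Since $g\colon U\to\prod_iL_i$ is a
linear surjection, Lemma~\ref{lem:Y} shows that each such $u$ is a limit of
elements of $U$ mapping to circuits. So all these systems lie in $\Sigma$.

It remains to show that $\delta(A)=\max\{0,\tau-k\}$. In the definition of
$\tau$ we may assume $t_0=0$. Pulling back an optimal join structure on
$\rho_t(A)$ gives $\delta(A)\ge\delta(\rho_t(A))-k$ for every $t$. Thus
$\delta(A)\ge\max\{0,\tau-k\}$, and we are done if $\delta(A)=0$. Otherwise,
Theorem~\ref{thm:FI} yields a join structure on $A$ with $r-c=\delta(A)>0$. It
descends by Lemma~\ref{lem:key}. Then Lemma~\ref{lem:descend}(a) gives
$\tau\ge r-(c-k)=\delta(A)+k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hollow}]
As above, $A$ has a join structure with $r-c=\delta$ that descends. By
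Lemma~\ref{lem:descend} we have $r=c+\delta\ge k+\delta$. Composing the map of
Lemma~\ref{lem:descend}(b) with the projection to the first $k+\delta$
coordinates, we obtain the desired lattice projection. It sends a sum of $m$
members into a lattice translate of $m\conv(\Delta_{k+\delta})$, and this
simplex has no interior lattice point for $m\le k+\delta$. Since a lattice
projection takes interior lattice points to interior lattice points, the sum is
hollow.
\end{proof}

\begin{rem}\label{rem:rational}
Theorem~\ref{thm:main} fails if the $t_i$ are required to be lattice vectors.
Let $x_1,x_2,z_0,z_1,z_2$ be a basis of $\Z^5$, put $x_0=0$, and let
\[
 P_i=\{x_j+(2m+i)z_j:\ j,m\in\{0,1,2\}\},\qquad i=0,1.
\]
Then $P_0$ and $P_1-z_0$ are full-dimensional, and they form a spanning family
in the lattice $\Lambda$ of vectors whose $z$-coordinates have even sum. The
union $P_0\cup P_1$ is a join of three one-dimensional configurations, so the
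family is defective.

Now let $P_0\cup(P_1+t)$ have a join structure with $r-c\ge2$. The indicator
functions of the blocks are affine, so they are constant on collinear triples of
points. Hence they do not depend on the $z$-coordinates. Since they are linearly
independent, $r=2$ and $c=0$. Each block meets the full-dimensional set $P_0$,
so it contains one of the three collinear triples of $P_0$. The dimensions of
the blocks add up to $3$, so the blocks lie on the lines $x_j+\Q z_j$. The
triple of $P_1+t$ parallel to $z_j$ lies in one block, which forces
$t\in\Q z_j$. This holds for all $j$, so $t=0$. Thus $P_1-z_0$ has to be
translated relative to $P_0$ by $z_0\notin\Lambda$.
\end{rem}

\section{Reducible Families}\label{sec:red}

\begin{proof}[Proof of Theorem~\ref{thm:range}(a)]
By Proposition~\ref{prop:cayley}, a generic element of $E$ is a circuit and
$\delta(A)>0$. In particular $\dim L_I\ge|I|$ for all $I\subsetneq[k]$. For
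$k=0$ and for $k=n$ the family is therefore irreducible, and
Theorem~\ref{thm:hollow} applies.

\smallskip
\emph{The case $k=1$.} Take a join structure on $A$ with $r>c$. If it descends,
then $r\ge2$, and by Lemma~\ref{lem:descend}(b) a lattice projection maps
$A_0+A_1$ into a lattice translate of $2\conv(\Delta_r)$. So the sum is hollow.

Otherwise $W\subseteq\Q^n\times\{0\}$. Then the affine functions
$\one_{\tilde A_i}$ are constant along $W$, and by Remark~\ref{rem:join}(a) the
indicator function of each set $\tilde A_i\cap B_j$ lies in $R_A$. Suppose that
some $\tilde A_i$ meets $B_j$ without being contained in it, and write this
indicator function as $(\xi,\mu)$. The form $\xi$ is constant on $A_{1-i}$ and
takes exactly two values on $A_i$, which differ by one. It is integral because
the family is spanning. So $\xi$ maps $A_0+A_1$ onto two consecutive integers,
and the sum is hollow. The only other possibility is that each $\tilde A_i$ lies
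in one block. Then $r=1$ and $c=0$, so $L_0\cap L_1=0$. This gives $E=0$, and
$E$ contains no circuit, a contradiction.

\smallskip
\emph{The case $k=n-1$.} As in \cite{Pok}, we divide out a maximal square
subfamily. Let $I\subsetneq[k]$ be maximal under inclusion with $\dim L_I=|I|$,
where $I=\emptyset$ is allowed. Put $J=[k]\setminus I$, and let
$\pi\colon\Z^n\to\Z^{|J|}$ be a lattice projection with kernel $L_I\cap\Z^n$.
The family $(\pi(A_j))_{j\in J}$ is spanning. It is irreducible, because for
$\emptyset\ne J'\subsetneq J$ the maximality of $I$ gives
\[
 \dim\pi(L_{J'})=\dim L_{I\cup J'}-|I|\ \ge\ |J'|+1.
\]
Let $A'$ be its Cayley sum. Define $\pi_*\colon K_A\to K_{A'}$ by forgetting the
coordinates $u_{i,a}$ with $i\in I$ and adding up the others over the fibres of
$\pi$. This map is surjective. Indeed, any lift of an element of $K_{A'}$ to the
coordinates indexed by $J$ has $\sum_{j\in J}g_j\in L_I$, and this vector can be
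cancelled using the coordinates indexed by $I$.

Let $u\in K_A$ be generic, and let $h=(\xi,\mu)\in H_A(u)$ be non-constant.
Since $g(u)$ is a circuit, \eqref{eq:H2} shows that $\xi\ne0$. The vectors
$g_i(u)$, $i\in I$, form a basis of $L_I$, so by \eqref{eq:H1} the form $\xi$
factors through $\pi$. Thus $h$ induces a non-constant function $h'\in R_{A'}$
with $h'\,\pi_*(u)=\pi_*(hu)\in K_{A'}$. As $\pi_*(u)$ is generic,
Lemma~\ref{lem:rank} gives $\delta(A')>0$. By Proposition~\ref{prop:cayley} and
Theorem~\ref{thm:hollow}, the sum $\sum_{j\in J}\pi(A_j)$ is hollow. It is a
lattice translate of $\pi(A_0+\dots+A_k)$, so $A_0+\dots+A_k$ is hollow too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(b)]
Put $p=k-2$ and $q=n-k-2$, and denote a basis of $\Z^n$ by
$x_1,x_2,y_1,y_2,z_1,\dots,z_q,v_1,\dots,v_p$. Let $Z$ be the set of all sums
$\sum_lm_lz_l$ with $m_l\in\{0,1,2\}$, so that $Z=\{0\}$ if $q=0$. For
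$\nu=0,1,2$ put $P_\nu=Z\cup\{x_1+\nu y_1,\ x_2+\nu y_2\}$. Our family is
\[
 A_0=\dots=A_{k-2}=P_0\cup\{v_1,\dots,v_p\},\qquad A_{k-1}=P_1,\qquad A_k=P_2.
\]
All members contain $0$, and the family is spanning.

\smallskip
\emph{Dimensions.} We need $\dim L_I-|I|\ge q+1$. Let $I\neq\emptyset$ contain
$\sigma$ of the first $p+1$ indices and $\varepsilon$ of the last two. If
$\sigma=0$, then $\dim L_I=q+2\varepsilon$ and $|I|=\varepsilon\ge1$. If
$\sigma\ge1$, then $|I|\le p+1+\varepsilon$, while $\dim L_I$ equals $p+q+2$ for
$\varepsilon=0$ and $p+q+4$ for $\varepsilon\ge1$. The inequality holds in each
case.

\smallskip
\emph{The variety $\Sigma$ is non-empty.} The vectors
\[
 g_0=x_1-\sum_{l=1}^pv_l,\qquad g_l=v_l\ \ (1\le l\le p),\qquad
 g_{k-1}=-2(x_1+y_1),\qquad g_k=x_1+2y_1
\]
satisfy $g_i\in L_i$, add up to zero, and span a space of dimension $p+2=k$. So
they form a circuit in $E$, and Proposition~\ref{prop:cayley} applies.

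\smallskip
\emph{The family is defective.} Let $\rho\colon\Q^{n+k}\to\Q^{n+1}$ be the
linear surjection with $\rho(a,e_i)=(a,\nu_i)$, where
$(\nu_0,\dots,\nu_k)=(0,\dots,0,1,2)$. Its kernel has dimension $k-1$. The
full-dimensional configuration $\rho(A)$ is the union of the $k+1$ sets
\[
 Z\times\{0,1,2\},\qquad
 \{(x_j+\nu y_j,\nu):\nu=0,1,2\}\ \ (j=1,2),\qquad
 \{(v_l,0)\}\ \ (1\le l\le p).
\]
Their dimensions add up to $q+3$, and $k+q+3=n+1$. So $\rho(A)$ is their join,
and \eqref{eq:FI} gives $\delta(A)\ge k-(k-1)=1$.

\smallskip
\emph{The sum is not hollow.} Let $\zeta=z_1+\dots+z_q$ be the barycentre of
$Z$. The point $b_\nu=\frac13\big(\zeta+x_1+x_2+\nu(y_1+y_2)\big)$ lies in the
relative interior of $\conv(P_\nu)$, and $b=\frac1{p+1}(b_0+v_1+\dots+v_p)$ lies
in the relative interior of $\conv(A_0)$. Hence
\[
 (p+1)\,b+b_1+b_2=x_1+x_2+y_1+y_2+\zeta+v_1+\dots+v_p
\]
is an interior lattice point of $\conv(A_0+\dots+A_k)$.
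\end{proof}

We close with a description of $\Sigma$ that assumes nothing about the
dimensions of the members. Part (b) is only Theorem~\ref{thm:FI} for the Cayley
sum, rewritten in terms of the family. We include it because it shows where
irreducible and reducible families differ.

\begin{prop}\label{prop:general}
Let $A_0,\dots,A_k\subset\Z^n$ be any spanning family.
\begin{enumerate}[label=(\alph*)]
\item The variety $\Sigma$ is empty if and only if there are a partition of
$[k]$ into non-empty sets $I_0,\dots,I_r$ and a subspace $W_0\subseteq\C^n$ with
$\dim W_0<r$, such that the sum of the images of $L_{I_0},\dots,L_{I_r}$ in
$\C^n/W_0$ is direct.
\item If $\Sigma\neq\emptyset$, then $\codim\Sigma=1+\max(r+s-c-k)$. The maximum
is taken over all $r,s,c\ge0$ for which there are a linear surjection
$\pi\colon\Q^n\to\Q^{n-c}$ and vectors $p_i\in\Q^{n-c}\times\Q^s$ such that
$\bigcup_i\big((\pi(A_i)\times\{0\})+p_i\big)$ is full-dimensional and is a join
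of $r+1$ configurations.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Suppose that the partition and $W_0$ exist. For $g\in E$, the $r+1$ vectors
$\sum_{i\in I_j}g_i$ lie in $W_0$, so they satisfy two independent relations.
Hence $E$ contains no circuit, and $\Sigma=\emptyset$.

Conversely, suppose that $E$ contains no circuit. Both conditions in (a) depend
only on the spaces $L_i$. So we may replace $A_i$ by the set of all combinations
of a basis of $L_i\cap\Z^n$ with coefficients in $\{0,1,2\}$. An affine function
with values in $\{0,1\}$ on this set is constant on it. By \eqref{eq:H2} we have
$\dim H_A(u)\ge2$ for all $u\in K_A$, so $A$ has a join structure with $r>c$.
Its blocks are unions of sets $\tilde A_i$, and thus define a partition of
$[k]$. Take for $W_0$ the complex span of $W\cap(\Q^n\times\{0\})$.

(b) We may assume $p_0=0$. Then $(a,e_i)\mapsto(\pi(a),0)+p_i$ defines a linear
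surjection $\Q^{n+k}\to\Q^{n-c+s}$, whose kernel has dimension $k+c-s$. Every
linear surjection defined on $\Q^{n+k}$ has this form in suitable coordinates on
its target. Now apply \eqref{eq:FI} and Proposition~\ref{prop:cayley}.
\end{proof}

In these terms, Lemma~\ref{lem:key} says that for an irreducible family a
positive value of $r+s-c-k$ can occur only with $s=0$. The examples in
Theorem~\ref{thm:range}(b) have $r=k$, $c=0$ and $s=1$.

\end{document}
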